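\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\En}{\mathcal E}
\newcommand{\Bf}{\mathcal B}
\newcommand{\Xs}{\mathcal X}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\d}{\,\mathrm d}

\title{\bf Harmonic Functions of Quadratic Growth\\ on Three-Manifolds}
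\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that a complete three-manifold with nonnegative Ricci curvature and
Euclidean volume growth carries at most nine linearly independent harmonic
functions of quadratic growth, and that only $\R^3$ carries nine.  For these
manifolds, this answers the first open case of Yau's question on the sharp
dimension of spaces of harmonic functions, including its rigidity part.  The
answer is known to be negative in the same class for large growth degrees.

We also prove the sharp bound and rigidity in every degree $d$ when the square
of the asymptotic volume ratio exceeds $(d-1)/(d+1)$.  Neither result requires
a sectional curvature bound or uniqueness of the tangent cone at infinity.  The
main ingredient is a lower bound for sums of characteristic exponents of
Alexandrov two-spheres of small area, which we derive from an area-preserving
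contraction.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Motivation and background}
A harmonic function of polynomial growth on $\R^n$ is a polynomial.  On a
complete connected noncompact manifold $(M^n,g)$ with a base point $p$, let
$h_d(M)$ be the dimension of the space of harmonic functions satisfying
\[
 |u(x)|\leq C\bigl(1+\operatorname{dist}(p,x)\bigr)^d .
\]
For example, $h_d(\R^3)=(d+1)^2$ for every integer $d\geq0$.  Yau conjectured
that $h_d(M)$ is finite when $\Ric\geq0$.  Colding and Minicozzi proved this
\cite{CMAnnals}, and the optimal order of growth $h_d(M)\leq C(n)d^{n-1}$ was
obtained in \cite{CMWeyl,Li}.  Yau also asked for the sharp bound
\cite[Problem~48]{Yau}.  We state his question with the rigidity part
formulated in \cite[Section~1]{LinWangXu}.

\begin{question}[Yau]
Let $(M^n,g)$ be complete with $\Ric\geq0$, and let $d\geq1$ be an integer.  Is
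\[
 h_d(M)\leq h_d(\R^n)\,?
\]
Does equality force $M$ to be isometric to $\R^n$?
\end{question}

The inequality holds for $n=2$ \cite{LiTamSurfaces}.  For $d=1$ it is due to Li
and Tam \cite{LiTamLinear}, and rigidity to Cheeger, Colding and Minicozzi
\cite{CCM}.  Donnelly showed that it can fail for nonintegral $d$
\cite{Donnelly}.  The first remaining case is therefore $n=3$ and $d=2$.

Affirmative results beyond these cases have used additional structure.  Cai and
Lai treated locally conformally flat manifolds \cite{CaiLai}.  In dimension
three, write
\[
 \AVR(M):=\lim_{r\to\infty}\frac{\vol B_r(p)}{4\pi r^3/3}\in[0,1],
\]
and say that $M$ has Euclidean volume growth if $\AVR(M)>0$.  Lin, Wang and Xu
answered both parts of the question for three-manifolds with Euclidean volume
growth and nonnegative \emph{sectional} curvature \cite{LinWangXu}.  The tangent
cone at infinity is then unique, so a theorem of Huang \cite{Huang} bounds
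$h_d(M)$ by an eigenvalue count on its cross-section.  They compare this count
with that of the round sphere.

Under a Ricci bound the tangent cone need not be unique, and the inequality can
fail.  Counterexamples were given by OpenAI, first in a higher dimension
\cite{OpenAIHigh} and then in dimension three \cite{OpenAIThree}.  For every
$v\in(4/9,1)$ and every sufficiently large $d$, there is a complete metric on
$\R^3$ with $\Ric\geq0$, $\AVR=v$ and $h_d>(d+1)^2$.  These examples leave the
low degrees undecided.

\subsection*{Main results}
Our main theorem shows that no such example exists for quadratic growth.

\begin{theorem}[Quadratic growth]\label{thm:quadratic}
Let $(M^3,g)$ be complete with $\Ric\geq0$ and $\AVR(M)>0$.  Then
\[
 h_2(M)\leq9,
\]
with equality if and only if $M$ is isometric to $\R^3$.
\end{theorem}

In every degree, the same conclusion holds above an explicit volume threshold.

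\begin{theorem}[A volume threshold in every degree]\label{thm:threshold}
Let $d\geq1$ be an integer, and let $(M^3,g)$ be complete with $\Ric\geq0$ and
\[
 \AVR(M)^2>\frac{d-1}{d+1}.
\]
Then $h_d(M)\leq(d+1)^2$, with equality if and only if $M$ is isometric to
$\R^3$.
\end{theorem}

Thus a three-dimensional counterexample with volume ratio $v$ must have degree
$d\geq(1+v^2)/(1-v^2)$.  In particular, the least degree in \cite{OpenAIThree}
has to tend to infinity as $v\to1$.

The cross-sections of the tangent cones at infinity are Alexandrov two-spheres
of curvature at least one and area $4\pi\AVR(M)$.  For such a surface $X$, let
$0=\lambda_0<\lambda_1\leq\cdots$ be the Laplace eigenvalues.  Define the
\emph{characteristic exponents} $\alpha_i(X)\geq0$ by
\[
 \alpha_i(\alpha_i+1)=\lambda_i .
\]
They are the degrees of the homogeneous harmonic functions on the cone $C(X)$.
The part of Theorem~\ref{thm:quadratic} not covered by
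Theorem~\ref{thm:threshold} rests on the following spectral estimate.

\begin{theorem}[Exponent sums on spheres of small area]\label{thm:sum}
Let $X$ be an Alexandrov surface of curvature at least one, homeomorphic to
$\Sph^2$, with area at most $4\pi/\sqrt3$.  Then
\[
 \alpha_1(X)+\cdots+\alpha_8(X)>16.02 .
\]
\end{theorem}

The constant is not optimal.  What we need is that the average of these eight
exponents is uniformly larger than two.

\subsection*{Further remarks and overview}

\paragraph{Why sums are needed.}
When the cross-section changes with the scale, a harmonic function may follow
different eigenfunctions at different scales.  Its growth then controls only an
average of exponents.  The comparison of individual eigenvalues in
\cite{LinWangXu} gives $\alpha_1+\cdots+\alpha_8\geq13$, which is too weak.  We
use a dichotomy instead.  If the area is large, all cross-sections share a
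spectral gap, and no averaging can take place across it.  If the area is small,
Theorem~\ref{thm:sum} shows that even the average is too large.

\paragraph{Related work.}
Both alternatives use the contraction theorem of Aryan, Han and Zhu \cite{AHZ},
recalled in Section~\ref{sec:model}.  The two-sided bound \eqref{eq:two-sided} is
also theirs.  Gram determinants were used to count harmonic functions in
\cite{CMAnnals,Li}, and were combined with eigenvalue sums by Li and Wang
\cite{LiWang}.  Lemma~\ref{lem:three-circles} is a form of the three circles
theorem of Ding and Xu \cite{Ding,Xu}.  Lemma~\ref{lem:reduction} is in the
spirit of the Weinstein--Aronszajn method of intermediate problems
\cite{WeinsteinStenger}.

\paragraph{Scope.}
We do not treat $\AVR(M)=0$, where the tangent cones at infinity need not be
metric cones, or dimensions $n\geq4$.  Nor do we determine the least degree in
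which the inequality fails in dimension three.

\paragraph{Organization.}
Section~\ref{sec:model} transfers the eigenvalue problem to the round sphere and
reduces it to finite dimensions.  Section~\ref{sec:sum} proves
Theorem~\ref{thm:sum}.  Section~\ref{sec:growth} relates exponent sums to harmonic
functions and proves Theorems~\ref{thm:quadratic} and~\ref{thm:threshold}.

\section{Eigenvalue bounds from contractions}\label{sec:model}

Let $X$ be an Alexandrov surface of curvature at least one, homeomorphic to
$\Sph^2$, with area $4\pi v$ and $v<1$.  Let $\sigma$ be the uniform probability
measure on the unit sphere $\Sph^2$.  We write $\xi\cdot\zeta$ for the pointwise
inner product, and $\langle\cdot,\cdot\rangle$ and $\norm\cdot$ for the inner
product and norm of $L^2(\sigma)$.

By \cite[Corollary~3.2 and Lemma~2.3]{AHZ}, there is a bi-Lipschitz homeomorphism
$T:\Sph^2\to X$ which is $1$-Lipschitz and sends $\sigma$ to the normalized area
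of $X$.  It is differentiable almost everywhere, with Jacobian $v$.  Put
$A:=(\mathrm dT^*\mathrm dT)^{-1}$.  Composition with $T$ identifies the
normalized $L^2$ spaces and the Lipschitz functions of the two surfaces.  Hence
the $\lambda_i(X)$ are the eigenvalues in $L^2(\sigma)$ of
\begin{equation}\label{eq:model}
 \En(u):=\langle A\nabla u,\nabla u\rangle,\quad u\in W^{1,2}(\Sph^2),
 \qquad\text{where}\quad A\geq I,\quad \det A=v^{-2}.
\end{equation}
Write $\Lambda_k:=k(k+1)$.  Since $I\leq A\leq v^{-2}I$, the min--max principle
gives
\begin{equation}\label{eq:two-sided}
 \Lambda_k\leq\lambda_i(X)\leq v^{-2}\Lambda_k,
 \qquad k^2\leq i<(k+1)^2 .
\end{equation}

We first extract from $A-I$ a tensor of constant trace.  Fix
$0<\theta\leq1-v^2$ and set $\omega:=\theta^{-1}-1$.

\begin{lemma}\label{lem:tensor}
There is a measurable field $S$ of symmetric endomorphisms of $T\Sph^2$, with
$S\geq0$ and $\tr S=1$, such that, with $\delta:=\det S$,
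\begin{equation}\label{eq:pointwise}
 (A-I)\xi\cdot\xi\geq
 2S\zeta\cdot\xi-\omega\,S\zeta\cdot\zeta-\delta\,(I-S)\zeta\cdot\zeta
\end{equation}
at almost every point, for all tangent vectors $\xi,\zeta$.
\end{lemma}

\begin{proof}
Let $t:=\tr(I-A^{-1})>0$ and $S:=(I-A^{-1})/t$.  Taking determinants in
$A^{-1}=I-tS$ gives $t(1-t\delta)=1-v^2\geq\theta$.  Therefore
\[
 \frac1\theta\geq\frac1{t(1-t\delta)}\geq\frac1t+\delta .
\]
It suffices to prove \eqref{eq:pointwise} on an eigenline of $S$, with eigenvalue
$s$.  Then $\delta=s(1-s)$.  If $s=0$, both sides vanish.  Otherwise $A-I$ acts
as $ts/(1-ts)$, and completing the square gives
\[
 \frac{ts}{1-ts}\,\xi^2\geq2s\xi\zeta-\Bigl(\frac st-s^2\Bigr)\zeta^2 .
\]
Finally, $s/t-s^2\leq s/\theta-\delta s-s^2=\omega s+\delta(1-s)$.
\end{proof}

For $k\geq1$, let $E_k$ be the space of gradients of real spherical harmonics of
degree $k$, and let $J$ be rotation by $\pi/2$.  The Hodge decomposition is the
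orthogonal sum
\[
 L^2(T\Sph^2)=\bigoplus_{k\geq1}E_k\ \oplus\ \bigoplus_{k\geq1}JE_k .
\]
Let $\Pi_k$ be the projection onto $E_k$, and $\Pi'$ the projection onto
$\bigoplus_kJE_k$.  For a vector field $z$, write $z_k:=\Pi_kz$.  If
$\xi_1,\dots,\xi_{2k+1}$ is an orthonormal basis of $E_k$, rotation invariance
gives the pointwise identity
\begin{equation}\label{eq:addition}
 \sum_{i}\xi_i\otimes\xi_i=\frac{2k+1}2\,I .
\end{equation}
Thus the form $\langle Sz,z\rangle$ has trace $(2k+1)/2$ on $E_k$, whatever the
field $S$ is.  The next lemma lets us use this fact in a lower bound.

\begin{lemma}[Finite-dimensional reduction]\label{lem:reduction}
Let $1\leq j\leq m$ and $\eta\geq0$.  On $W:=E_j\oplus\cdots\oplus E_m$ define
\[
 \Bf(z):=\langle(1+\delta)Sz,z\rangle+\norm{\Pi'Sz}^2-\eta\norm{\Pi_{m+1}Sz}^2 .
\]
Then $\Bf(z)\leq\norm z^2$.  Let $\lambda>0$, put
$\varepsilon_k:=\lambda/\Lambda_k-1$, and suppose that $\kappa>0$ satisfies
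\begin{equation}\label{eq:kappa}
 \kappa\leq(1+\eta)\Bigl(1-\frac\lambda{\Lambda_{m+1}}\Bigr),\qquad
 \kappa\leq1-\frac\lambda{\Lambda_{m+2}},\qquad
 \kappa+\varepsilon_k>0\quad(j\leq k\leq m).
\end{equation}
Then there is a linear map $u\mapsto z\in W$ such that
\begin{equation}\label{eq:reduction}
 \En(u)-\lambda\norm u^2\geq
 \kappa\Bigl(\Bf(z)-\sum_{k=j}^mp_k\norm{z_k}^2\Bigr),
 \qquad
 p_k:=\Bigl(1+\frac{\kappa\omega}2\Bigr)^2\frac{\varepsilon_k}{\kappa+\varepsilon_k},
\end{equation}
for every $u\in W^{1,2}(\Sph^2)$ orthogonal to the spherical harmonics of degree
less than $j$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $W$, and let $\Pi_+:=\sum_{k\geq m+2}\Pi_k$.
Since $S^2=S-\delta I$, Bessel's inequality gives, for $z\in W$,
\begin{equation}\label{eq:bessel}
 \norm{PSz}^2+\norm{\Pi_{m+1}Sz}^2+\norm{\Pi_+Sz}^2+\norm{\Pi'Sz}^2
 \leq\langle Sz,z\rangle-\langle\delta z,z\rangle .
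\end{equation}
As $S\leq I$, this implies
$\Bf(z)\leq2\langle PSz,z\rangle-\norm{PSz}^2\leq\norm z^2$.

\smallskip
\noindent\emph{Step 1: the high modes.}
Put $x:=\nabla u$.  By \eqref{eq:kappa},
\[
 \En(u)-\lambda\norm u^2\geq
 \langle(A-I)x,x\rangle-\sum_{k=j}^m\varepsilon_k\norm{x_k}^2
 +\frac\kappa{1+\eta}\norm{x_{m+1}}^2+\kappa\norm{\Pi_+x}^2 .
\]
Let $z\in W$ be arbitrary for now.  Apply \eqref{eq:pointwise} with $\xi=x$ and
$\zeta=\kappa z$, and minimize over $x_{m+1}$ and $\Pi_+x$.  Using $\kappa\leq1$,
we obtain
\begin{align*}
 \frac{\En(u)-\lambda\norm u^2}\kappa
 &\geq2\langle PSz,Px\rangle-\kappa\omega\langle Sz,z\rangle
   -\langle\delta(I-S)z,z\rangle\\
 &\quad-(1+\eta)\norm{\Pi_{m+1}Sz}^2-\norm{\Pi_+Sz}^2
   -\sum_{k=j}^m\frac{\varepsilon_k}\kappa\norm{x_k}^2 .
\end{align*}
Set $\gamma:=1+\kappa\omega/2$.  By \eqref{eq:bessel}, the right-hand side is at
least
\[
 \Bf(z)+\norm{PSz}^2+2\langle PSz,Px-\gamma z\rangle
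 -\sum_{k=j}^m\frac{\varepsilon_k}\kappa\norm{x_k}^2 .
\]

\smallskip
\noindent\emph{Step 2: the low modes.}
The sum of the two middle terms is at least $-\norm{Px-\gamma z}^2$.  Now define
$z$ by $\gamma z_k=(1+\varepsilon_k/\kappa)x_k$.  Then
\[
 \norm{x_k-\gamma z_k}^2+\frac{\varepsilon_k}\kappa\norm{x_k}^2
 =\frac{\varepsilon_k}\kappa\Bigl(1+\frac{\varepsilon_k}\kappa\Bigr)\norm{x_k}^2
 =p_k\norm{z_k}^2 ,
\]
which proves \eqref{eq:reduction}.
\end{proof}

A first consequence is a uniform version of the counting rigidity theorem for
Alexandrov two-spheres in \cite{LinWangXu}.

\begin{corollary}\label{cor:top}
For every integer $d\geq1$ there is $c(d,v)>0$ such that
\[
 \alpha_{(d+1)^2-1}(X)\geq d+c(d,v).
\]
\end{corollary}

\begin{proof}
Take $\theta=1-v^2$, $j=m=d$ and $\eta=0$.  For
$\Lambda_d<\lambda<\Lambda_{d+1}$, the number $\kappa=1-\lambda/\Lambda_{d+1}$
satisfies \eqref{eq:kappa}.  Since $p_d\to0$ as $\lambda\downarrow\Lambda_d$, we
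can fix $\lambda=\lambda(d,v)>\Lambda_d$ with $p_d\leq1/2$.  By
\eqref{eq:addition}, some nonzero $\xi\in E_d$ satisfies
$\Bf(\xi)\geq\langle S\xi,\xi\rangle\geq\norm\xi^2/2$.  Require that $u$ be
orthogonal to the harmonics of degree less than $d$ and that $z\in\R\xi$.  These
are $d^2+2d$ linear conditions, and they imply $\En(u)\geq\lambda\norm u^2$.
Hence $\lambda_{d^2+2d}(X)\geq\lambda$.
\end{proof}

\section{Exponent sums}\label{sec:sum}

\subsection{Coupling of spherical harmonics}
To estimate the trace of $\Bf$, we use that $S$ acts pointwise.  A traceless
pointwise operator has to send a definite part of $E_k$ to rotated gradients, and
it can send only a limited part to $E_3$.

\begin{lemma}\label{lem:coupling}
Let $Q$ be a bounded measurable field of traceless symmetric endomorphisms of
$T\Sph^2$, with eigenvalues $\pm|q|$.  Let $k\in\{1,2\}$, and let
$\xi_1,\dots,\xi_{2k+1}$ be an orthonormal basis of $E_k$.  Then
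\begin{equation}\label{eq:coupling}
 \sum_i\Bigl(\norm{\Pi'Q\xi_i}^2-\frac35\norm{\Pi_3Q\xi_i}^2\Bigr)
 \geq\frac{2k+1}5\int_{\Sph^2}|q|^2\d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: spin-weighted harmonics.}
Regard $J$ as multiplication by $\sqrt{-1}$.  Vector fields are then functions of
spin weight one, and $V_l:=E_l\oplus JE_l$ is the space of spin-weighted harmonics
of degree $l$.  The $\xi_i$ form a complex orthonormal basis of $V_k$.  Moreover,
$Q\xi=q\bar\xi$ for a function $q=\sum_{L\geq2}q_L$ of spin weight two, where $q_L$
has degree $L$.

The orthonormal spin-weighted harmonics ${}_sY_{l,a}$ are normalized matrix
coefficients of the irreducible representations of $\mathrm{SO}(3)$
\cite{Goldberg}.  The Clebsch--Gordan series \cite[Chapter~4]{Varshalovich}
therefore gives
\[
 \Bigl|\int{}_2Y_{L,a}\;{}_{-1}Y_{k,b}\;\overline{{}_1Y_{l,e}}\d\sigma\Bigr|^2
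 =\frac{(2L+1)(2k+1)}{2l+1}\,
 \langle L,a;k,b\,|\,l,e\rangle^2\,c_{k,l}(L),
\]
where $c_{k,l}(L):=\langle L,2;k,-1\,|\,l,1\rangle^2$ is a squared
Clebsch--Gordan coefficient.  It vanishes for $|l-L|>k$, and
$\sum_lc_{k,l}(L)=1$.  The sum of $\langle L,a;k,b\,|\,l,e\rangle^2$ over $b$ and
$e$ equals $(2l+1)/(2L+1)$.  Hence the projection $\Pi_{V_l}$ onto $V_l$ satisfies
\begin{equation}\label{eq:gaunt}
 \sum_i\norm{\Pi_{V_l}Q\xi_i}^2=(2k+1)\sum_{L\geq2}c_{k,l}(L)\norm{q_L}^2 .
\end{equation}
There are no cross terms, by Schur's lemma, because the left-hand side is a
rotation-invariant Hermitian form in $q$.

\smallskip
\noindent\emph{Step 2: parity.}
Both sides of \eqref{eq:coupling} are quadratic forms in $Q$ which are invariant
under the antipodal map.  We may thus assume that $Q$ is even or odd.  The fields
$Q\xi_i$ then have a common parity.  The space $E_l$ has parity $(-1)^l$, and
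$JE_l$ has the opposite parity, since the antipodal map reverses orientation.
Consequently, either $\Pi_{V_l}Q\xi_i$ lies in $E_l$ for all odd $l$ and in $JE_l$
for all even $l$, or the reverse holds.  By \eqref{eq:gaunt}, it remains to show
that, for every $L\geq2$,
\begin{equation}\label{eq:parity}
 \sum_{l\text{ even}}c_{k,l}(L)-\frac35c_{k,3}(L)\geq\frac15,
 \qquad
 \sum_{l\text{ odd}}c_{k,l}(L)\geq\frac15 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the coefficients.}
The closed formulas for coupling with angular momentum one or two
\cite[Chapter~8]{Varshalovich} give
\begin{align*}
 c_{1,L}(L)&=\frac{(L-1)(L+2)}{2L(L+1)}=\frac12-\frac1{\Lambda_L},\\
 c_{2,L+1}(L)+c_{2,L-1}(L)
 &=\frac{(L-1)(L+4)^2}{2(2L+1)(L+1)(L+2)}+\frac{(L+2)(L-3)^2}{2(2L+1)L(L-1)}\\
 &=\frac12-\frac{3(\Lambda_L-6)}{\Lambda_L(\Lambda_L-2)} .
\end{align*}
For $L\geq2$, both expressions lie in $[1/3,1/2]$.  So the sum of $c_{k,l}(L)$ over
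either parity of $l$ is at least $1/3$.  This proves \eqref{eq:parity}, except for
the first inequality when $L\leq k+3$.  The remaining seven cases are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cccc}
 (k,L)&(1,2)&(1,3)&(1,4)&(2,2)&(2,3)&(2,4)&(2,5)\\ \hline
 \sum_{l\text{ even}}c_{k,l}(L)
 &\frac13&\frac7{12}&\frac9{20}&\frac12&\frac7{20}&\frac{37}{60}&\frac{29}{70}\\
 c_{k,3}(L)
 &\frac1{15}&\frac5{12}&\frac5{12}&\frac3{10}&\frac14&\frac1{36}&\frac7{22}
\end{array}
\]
and each column satisfies the inequality.
\end{proof}

\subsection{The first eight exponents}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Here $v^2\leq1/3$.  We use Lemma~\ref{lem:reduction} with
\[
 \theta=\frac23,\qquad\omega=\frac12,\qquad j=1,\qquad m=2,\qquad\eta=\frac35 .
\]
The space $W=E_1\oplus E_2$ has dimension eight.

\smallskip
\noindent\emph{Step 1: the traces.}
Write $S=(I+Q)/2$.  Then $Q$ is traceless, $|q|\leq1$ and $\delta=(1-|q|^2)/4$.
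For $z\in W$ we have $\Pi'Sz=\frac12\Pi'Qz$ and $\Pi_3Sz=\frac12\Pi_3Qz$.  By
\eqref{eq:addition} and Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:trace}
 \frac{\tr(\Bf|_{E_k})}{2k+1}
 \geq\frac12+\frac{1-\norm q^2}8+\frac{\norm q^2}{20}\geq\frac{11}{20},
 \qquad k=1,2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: dependence on the exponent.}
For $0<s<3$, set
\[
 \lambda:=s(s+1),\qquad
 \kappa:=\min\Bigl\{1-\frac\lambda{20},\ \frac85\Bigl(1-\frac\lambda{12}\Bigr)\Bigr\}.
\]
The two entries agree at $\lambda=36/5$, that is, at
$s=s_*:=(\sqrt{29.8}-1)/2\in(2.2,2.3)$.  For $s\leq s_*$ we have
$\kappa+\varepsilon_k=\lambda/\Lambda_k-\lambda/20>0$, and for $s\geq s_*$ we have
$\varepsilon_k>0$.  Thus \eqref{eq:kappa} holds.  For $s\leq s_*$, the
coefficients in \eqref{eq:reduction} are
\begin{align*}
 p_1=f_1(s)&:=\frac1{5760}\Bigl(\lambda^2-202\lambda+10400-\frac{20000}\lambda\Bigr),\\
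 p_2=f_2(s)&:=\frac1{4480}\Bigl(\lambda^2-206\lambda+11200-\frac{60000}\lambda\Bigr).
\end{align*}
For $s\geq s_*$, we have $p_1\leq(5/4)^2$ and
\[
 p_2=g(s):=\frac1{180}\Bigl(\mu^2-144\mu+6480-\frac{86400}\mu\Bigr),
 \qquad\mu:=\lambda+18 .
\]
The functions $f_1$ and $f_2$ are concave on $(0,3]$, and $g$ is concave on
$[2,3]$.  Indeed, with primes denoting derivatives in $s$,
\begin{align*}
 (\lambda^2)''&=12\lambda+2\leq146, &
 (1/\lambda)''&=(6\lambda+2)/\lambda^3,\\
 (\mu^2)''&=12\lambda+74\leq218, &
 (1/\mu)''&=(6\lambda-34)/\mu^3,
\end{align*}
while $\lambda''=\mu''=2$.

\smallskip
\noindent\emph{Step 3: affine majorants.}
Let $\ell_1$ be the tangent line of $f_1$ at $s=1.3$, and $\ell_2$ the tangent line
of $g$ at $s=2.4$.  Denote their slopes by $b_1$ and $b_2$.  Evaluation at
$\lambda=2.99$ and $\mu=26.16$ gives
\begin{equation}\label{eq:values}
 \begin{aligned}
 0.540&<f_1(1.3)<0.541, &\qquad 1.27&<b_1<1.28,\\
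 0.525&<g(2.4)<0.526, & 1.11&<b_2<1.12 .
 \end{aligned}
\end{equation}
We claim that
\begin{equation}\label{eq:majorant}
 p_k\leq\ell_k(s)\quad(0<s<3),\qquad \ell_k(3)\geq1,\qquad k=1,2 .
\end{equation}
For $k=1$, concavity gives the first inequality when $s\leq s_*$.  When
$s\geq s_*$, we have $\ell_1(s)>0.54+1.27\cdot0.9>(5/4)^2$.  For $k=2$, concavity
gives $g\leq\ell_2$ on $[s_*,3]$, and $g(3)=1$.  Finally,
$f_2(s_*)=g(s_*)\leq\ell_2(s_*)$ and
\[
 f_2'(s_*)=\frac{\sqrt{29.8}}{4480}\Bigl(14.4-206+\frac{60000}{51.84}\Bigr)>1.17>b_2 .
\]
Since $f_2$ is concave, $f_2\leq\ell_2$ on $(0,s_*]$.  This proves
\eqref{eq:majorant}.

Write $\ell_k(s)=\frac{11}{20}+b_k(s-a_k)$.  By \eqref{eq:values},
\begin{equation}\label{eq:roots}
 a_1>1.3+\frac{0.009}{1.28}>1.307,\qquad
 a_2>2.4+\frac{0.024}{1.12}>2.421 .
\end{equation}

\smallskip
\noindent\emph{Step 4: comparison with a linear eigenvalue problem.}
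Define two quadratic forms on $W$ by
\[
 \mathcal G(z):=\sum_{k=1}^2b_k\norm{z_k}^2,\qquad
 \mathcal F(z):=\Bf(z)+\sum_{k=1}^2\Bigl(a_kb_k-\frac{11}{20}\Bigr)\norm{z_k}^2 .
\]
Then $(\mathcal F-s\mathcal G)(z)=\Bf(z)-\sum_k\ell_k(s)\norm{z_k}^2$.  Let
$\tau_1\leq\cdots\leq\tau_8$ be the eigenvalues of $\mathcal F$ with respect to
$\mathcal G$.  Since $\Bf(z)\leq\norm z^2$ and $\ell_k(3)\geq1$, we have
$\tau_8\leq3$.  By \eqref{eq:trace} and \eqref{eq:roots},
\[
 \tau_1+\cdots+\tau_8\geq3a_1+5a_2>16.02 .
\]

It remains to show that $\alpha_i(X)\geq\tau_i$.  We may assume that $\tau_i>0$.
Let $0<s<\tau_i$.  The form $\mathcal F-s\mathcal G$ is nonnegative on a subspace of
$W$ of codimension $i-1$.  By \eqref{eq:reduction} and \eqref{eq:majorant},
\[
 \En(u)-s(s+1)\norm u^2\geq\kappa\,(\mathcal F-s\mathcal G)(z)
\]
for every $u$ of mean zero.  As $z$ depends linearly on $u$, the left-hand side is
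nonnegative on a subspace of $W^{1,2}(\Sph^2)$ of codimension at most $i$.  The
min--max principle gives $\alpha_i(X)\geq s$, and we let $s\uparrow\tau_i$.
\end{proof}

\section{Harmonic functions of polynomial growth}\label{sec:growth}

\subsection{Tangent cones at infinity}
Throughout this section, $(M^3,g)$ is complete with $\Ric\geq0$ and
$v:=\AVR(M)>0$.  For a harmonic function $u$ on $M$, set
\[
 I_R(u):=\frac1{\vol B_R(p)}\int_{B_R(p)}u^2\d\vol .
\]
By unique continuation, each $I_R$ is positive definite.  We use two known facts.

\begin{enumerate}
\item[(a)] Every sequence $R_j\to\infty$ has a subsequence along which
$(M,R_j^{-2}g,p)$ converges, together with its volume measure, to a metric cone
$C(X)$ \cite{CheegerColding,Colding}.  The cross-section $X$ has area $4\pi v$.  It
is an $\mathrm{RCD}(1,2)$ space \cite{Ketterer}, and hence an Alexandrov surface of
curvature at least one \cite{LytchakStadler}.  Since $C(X)$ is a topological
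three-manifold \cite{SimonTopping}, $X$ is homeomorphic to $\Sph^2$.  We denote the
set of all these cross-sections by $\Xs$.

\item[(b)] Along such a subsequence, let $u_j$ be harmonic functions on $M$ with
$I_{\rho R_j}(u_j)$ bounded, where $\rho>0$ is fixed.  Then a further subsequence
converges locally uniformly on the open ball $B_\rho\subset C(X)$ to a harmonic
function $u$; see \cite{DingHeat,Xu}.  Separation of variables gives
\[
 u=\sum_{i\geq0}c_ir^{\alpha_i}\varphi_i,\qquad
 I_r(u)=\sum_{i\geq0}c_i^2r^{2\alpha_i}\quad(0<r\leq\rho).
\]
Here $\alpha_i=\alpha_i(X)$, the $\varphi_i$ are suitably normalized orthogonal
eigenfunctions of $X$, and $I_r(u)$ is the mean of $u^2$ on $B_r$.  The convergence
implies $I_{rR_j}(u_j)\to I_r(u)$ for $r<\rho$, and
$I_\rho(u)\leq\liminf_jI_{\rho R_j}(u_j)$.
\end{enumerate}

\subsection{Growth above a spectral gap}
In this subsection we assume that there are an integer $m\geq1$ and a number $a>0$
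such that
\begin{equation}\label{eq:gap}
 \alpha_{m-1}(X)<a<\alpha_m(X)\qquad\text{for every }X\in\Xs .
\end{equation}

\begin{lemma}\label{lem:three-circles}
For all sufficiently large $R$ and every harmonic function $u$ on $M$,
\[
 I_{2R}(u)\geq4^aI_R(u)\quad\Longrightarrow\quad I_{4R}(u)\geq4^aI_{2R}(u).
\]
\end{lemma}

\begin{proof}
Suppose that the implication fails for $u_j$ and $R_j\to\infty$, and normalize
$I_{2R_j}(u_j)=1$.  By (a) and (b), there is a limit $u$ on $B_4\subset C(X)$ with
$I_2(u)=1$, $I_1(u)\leq4^{-a}$ and $I_4(u)\leq4^a$.  Hence
\[
 0\geq4^aI_1(u)-2I_2(u)+4^{-a}I_4(u)=4^{-a}\sum_ic_i^2\,(4^{\alpha_i}-4^a)^2 .
\]
Since $a$ is not an exponent of $X$, we get $u=0$, a contradiction.
\end{proof}

For a finite-dimensional space $F$ of harmonic functions on $M$, let
\[
 4^{\beta_0(F,R)}\leq4^{\beta_1(F,R)}\leq\cdots
\]
be the eigenvalues of $I_{2R}$ with respect to $I_R$ on $F$.

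\begin{lemma}\label{lem:minmax}
Let $R_j=2^{n_j}R_0\to\infty$, with integers $n_j$, be a sequence along which the
rescalings of $M$ converge to $C(X)$.  Let $0\leq i<\dim F$.
\begin{enumerate}
\item[(i)] We have $\liminf_j\beta_i(F,R_j)\geq\alpha_i(X)$.
\item[(ii)] If $I_{2R}\geq4^aI_R$ on $F$ for all $R=2^nR_0$ with $n\geq0$, then
$\liminf_j\beta_i(F,R_j)\geq\alpha_{m+i}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\beta_i(F,R_j)\to\beta<\infty$.  Apply (b), with $\rho=2$, to
$I_{R_j}$-orthonormal eigenvectors for the first $i+1$ eigenvalues.  Their limits
are $I_1$-orthonormal.  They span a space $V$ of dimension $i+1$ on which
$I_2\leq4^\beta I_1$.  Some nonzero $u\in V$ has $c_l=0$ for all $l<i$.  This
function satisfies $I_2(u)\geq4^{\alpha_i}I_1(u)$, which proves (i).

Under the hypothesis of (ii), every $u\in V$ satisfies
$I_{2^{-n}}(u)\leq4^{-an}I_1(u)$ for all $n\geq0$.  Thus
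$c_l^2\leq4^{n(\alpha_l-a)}I_1(u)$, and \eqref{eq:gap} gives $c_l=0$ for $l<m$.  We
can therefore choose a nonzero $u\in V$ with $c_l=0$ for all $l<m+i$, and conclude
as before.
\end{proof}

\begin{proposition}[Average growth above a gap]\label{prop:average}
Assume \eqref{eq:gap}.  If $h_d(M)\geq N$ for an integer $N>m$, then
\[
 \inf_{X\in\Xs}\ \sum_{i=m}^{N-1}\alpha_i(X)\leq(N-m)\,d .
\]
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: a subspace of fast functions.}
Let $H$ be an $N$-dimensional space of harmonic functions of growth at most $d$.
By (a), Lemma~\ref{lem:minmax}(i) and \eqref{eq:gap}, there are arbitrarily large
radii $R$ with $\beta_m(H,R)>a$.  Fix such a radius $R_0$, so large that
Lemma~\ref{lem:three-circles} holds for all $R\geq R_0$.  Let $F\subset H$ be spanned
by eigenvectors for $\beta_m(H,R_0),\dots,\beta_{N-1}(H,R_0)$.  Then $\dim F=N-m$,
and $I_{2R_0}\geq4^aI_{R_0}$ on $F$.  By Lemma~\ref{lem:three-circles} and
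induction, $F$ satisfies the hypothesis of Lemma~\ref{lem:minmax}(ii).  Together
with (a), this gives
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty}\sum_{i=0}^{N-m-1}\beta_i(F,2^nR_0)
 \geq\inf_{X\in\Xs}\ \sum_{i=m}^{N-1}\alpha_i(X).
\end{equation}

\smallskip
\noindent\emph{Step 2: the Gram determinant.}
Let $D(R)>0$ be the determinant of $I_R$ in a fixed basis of $F$.  The growth
assumption gives $D(R)\leq CR^{2d(N-m)}$ for $R\geq R_0$.  On the other hand,
\[
 \log_4\frac{D(2R)}{D(R)}=\sum_{i=0}^{N-m-1}\beta_i(F,R).
\]
Summing over $R=R_0,2R_0,\dots,2^{n-1}R_0$ and dividing by $n$, we see that the
left-hand side of \eqref{eq:liminf} is at most $(N-m)d$.
\end{proof}

\subsection{The dimension bounds}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $v=1$, then $M$ is isometric to $\R^3$ by the equality case of the
Bishop--Gromov inequality, and $h_d(M)=(d+1)^2$.  Let $v<1$.  We must show that
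$h_d(M)<(d+1)^2$.

The hypothesis on $v$ says that $v^{-2}\Lambda_{d-1}<\Lambda_d$.  Choose $a>0$ with
\[
 v^{-2}\Lambda_{d-1}<a(a+1)<\Lambda_d .
\]
By \eqref{eq:two-sided}, condition \eqref{eq:gap} holds with $m=d^2$.  By
\eqref{eq:two-sided} and Corollary~\ref{cor:top}, every $X\in\Xs$ satisfies
\[
 \sum_{i=d^2}^{(d+1)^2-1}\alpha_i(X)\geq(2d+1)d+c(d,v).
\]
Proposition~\ref{prop:average}, with $N=(d+1)^2$, now excludes
$h_d(M)\geq(d+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
If $v^2>1/3$, the result is Theorem~\ref{thm:threshold} with $d=2$.  Let
$v^2\leq1/3$.  By \eqref{eq:two-sided}, condition \eqref{eq:gap} holds with $m=1$
and $a=1/2$.  If $h_2(M)\geq9$, then Proposition~\ref{prop:average} gives
\[
 \inf_{X\in\Xs}\bigl(\alpha_1(X)+\cdots+\alpha_8(X)\bigr)\leq16 .
\]
Every $X\in\Xs$ has area $4\pi v\leq4\pi/\sqrt3$, so this contradicts
Theorem~\ref{thm:sum}.  Hence $h_2(M)\leq8$, which completes the proof.
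\end{proof}

\end{document}
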